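\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Dm}{D_{\max}}
\newcommand{\ve}{\varepsilon}
\newcommand{\on}{^{\otimes n}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.} }

\title{Postselected testing of composite quantum hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well two composite i.i.d.\ hypotheses can be distinguished when a measurement may be inconclusive and errors are counted only among conclusive outcomes. For two single states, the error exponent is known to be their Hilbert projective metric. We show that for any two compact families of full-rank states it is the least Hilbert projective distance between \emph{ensembles} of their members, a single-copy quantity that we define by an optimal transport problem. The formula gives the logarithm of the $n$-copy error up to $O(\log n)$. It becomes a linear program for finite commuting families, and it can be smaller than the exponent of the hardest pair by an arbitrarily large factor. We then limit the amount of postselection and find the exact trade-off between the two error exponents and the decay rates of the two conclusive probabilities. This trade-off, previously known for two single states, is obtained without regularisation for composite hypotheses of quantum channels, and is the same for parallel, adaptive and causally indefinite strategies. Hypotheses of deficient rank follow by a limit.
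\end{abstract}

\section{Introduction}

\subsection{Background}

Given $n$ copies of one of two states, $\rho$ or $\sigma$, one wishes to find out which was prepared. If the probability of wrongly rejecting $\rho$ is held fixed, the probability of wrongly accepting it decays with exponent $D(\rho\|\sigma)$, the quantum relative entropy~\cite{stein}.

Regula, Lami and Wilde~\cite{RLW} allowed the measurement to abstain and conditioned both errors on a conclusive outcome. They proved that the exponent is then the Hilbert projective metric
\begin{equation}
D_\Omega(\rho\|\sigma)=\Dm(\rho\|\sigma)+\Dm(\sigma\|\rho),\qquad
\Dm(\rho\|\sigma)=\log\inf\{\lambda\mid\rho\le\lambda\sigma\},
\end{equation}
and that the same expression, applied to Choi states, governs the discrimination of two channels. For a single state tested against convex sets $\mathcal F_n$ they obtained the regularised expression
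\begin{equation}\label{eq:reg}
\liminf_{n\to\infty}\frac1n\min_{\sigma_n\in\mathcal F_n}D_\Omega(\rho\on\|\sigma_n).
\end{equation}
Such expressions have since been applied to resource distillation and evaluated for particular symmetric states~\cite{Shi}. The probability of a conclusive outcome is not controlled in~\cite{RLW}. Ji and Regula~\cite{JR} supplied this control for two single states, by finding the exact trade-off between the error exponents and the rates at which the conclusive probabilities decay.

Often neither hypothesis is a single state: the source is i.i.d., but each hypothesis only places its state in some family. Even without postselection, the exponents of this problem need not be those of the hardest pair, and are in general described by regularised divergences~\cite{BBH,MSW}. Mosonyi, Szil\'agyi and Weiner~\cite{MSW} showed that geometric means of the states give single-copy bounds. Bunth and Vrana~\cite{BV} showed that such means give the exact strong converse exponent when the alternative states commute. Frenkel \emph{et al.}~\cite{FMVW} identified the optimal means for commuting families and for families of two states. For channels, Zhu and Wang~\cite{ZW} recently proved that indefinite causal order changes neither the Stein exponent nor the strong converse exponent of a pair of simple hypotheses.

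Postselection adds a difficulty that these works do not face. A conditional error is a ratio, and its denominator may vary exponentially across a family. The worst ratio therefore cannot be found by treating its numerator and denominator separately.

\subsection{Setting}

Logarithms are natural and all systems are finite dimensional. Let $\cR$ and $\cS$ be non-empty compact sets of states on $\mathbb C^d$, not necessarily convex. A measurement on $n$ copies is a pair $M_1,M_2\ge0$ with $M_1+M_2\le\id$. Outcome 1 is a guess of $\cR$, outcome 2 is a guess of $\cS$, and the remaining outcome is inconclusive. We require the conclusive probability $\pi(\tau)=\Tr(M_1+M_2)\tau\on$ to be positive on $\cR\cup\cS$, and define
\begin{equation}\label{eq:errors}
\overline\alpha=\max_{\rho\in\cR}\frac{\Tr M_2\rho\on}{\pi(\rho)},\qquad
\overline\beta=\max_{\sigma\in\cS}\frac{\Tr M_1\sigma\on}{\pi(\sigma)},\qquad
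\overline\beta_\ve(\cR,\cS\,|\,n)=\inf\{\overline\beta\mid\overline\alpha\le\ve\}.
\end{equation}

To state the results we need a mean of non-commuting matrices. Write $\cP$ for the positive definite $d\times d$ matrices and $\int$ for the uniform average over the unit circle. A \textbf{\emph{loop}} is a measurable function $W$ from the circle to $\cP$ with finitely many values. By the factorisation theorem of Wiener and Masani~\cite{WM}, there is a holomorphic matrix function $F$ on the unit disc, with $F$ and $F^{-1}$ bounded, whose radial limits satisfy $FF^\dagger=W$ almost everywhere. We set
\begin{equation}
G(W)=F(0)F(0)^\dagger .
\end{equation}
This is the mean that arises in the complex interpolation of families of Hilbert spaces~\cite{CCRSW}. For every bounded holomorphic matrix function $f$ on the disc,
\begin{equation}\label{eq:extremal}
ff^\dagger\le W\ \text{a.e.}\quad\Longrightarrow\quad f(0)f(0)^\dagger\le G(W),
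\end{equation}
because $F^{-1}f$ is contractive on the circle and hence at $0$. In particular, $G(W)$ does not depend on the choice of $F$. If the values of $W$ commute, then $G(W)=\exp\int\log W$. Also $G(CWC^\dagger)=C\,G(W)\,C^\dagger$ for invertible $C$. It follows that a loop equal to $\sigma_1$ on a fraction $t$ of the circle and to $\sigma_0$ elsewhere has the geometric mean
\[
G(W)=\sigma_0\#_t\sigma_1=\sigma_0^{1/2}\big(\sigma_0^{-1/2}\sigma_1\sigma_0^{-1/2}\big)^t\sigma_0^{1/2}.
\]

An \textbf{\emph{ensemble}} $\mu$ is a finitely supported non-negative measure on $\cP$. Its mass is $|\mu|$, and $\mu(u)$ is the integral of a function $u$. The distribution of the values of a loop is an ensemble $[W]$ of mass one. When $|\mu|=|\nu|$, a \textbf{\emph{plan}} from $\mu$ to $\nu$ is a finite list of weights $w_k>0$, matrices $\rho_k$ and loops $W_k$ with
\[
\mu=\sum_kw_k\delta_{\rho_k},\qquad\nu=\sum_kw_k[W_k].
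\]
We define
\begin{align}
\Dm(\mu\|\nu)&=\inf_{\text{plans}}\ \sum_kw_k\,\Dm\big(\rho_k\,\|\,G(W_k)\big),\label{eq:transport}\\
D_\Omega(\cR\|\cS)&=\inf_{\mu,\nu}\ \big[\Dm(\mu\|\nu)+\Dm(\nu\|\mu)\big],\label{eq:DOmega}
\end{align}
where, for families of full-rank states, the last infimum runs over ensembles of mass one on $\cR$ and on $\cS$. For point masses these are the usual quantities. Eq.~\eqref{eq:transport} is a weak transport cost of the kind studied by Gozlan \emph{et al.}~\cite{GRST}: each source pays for its distance to a mean of its destinations. No tensor powers appear in either definition.

\subsection{Results}

\para{Asymmetric hypothesis testing} Theorem~\ref{thm:main} and Corollary~\ref{cor:exp} show that for all compact families of full-rank states and all $\ve\in(0,1)$,
\begin{equation}
-\log\overline\beta_\ve(\cR,\cS\,|\,n)=n\,D_\Omega(\cR\|\cS)+O(\log n).
\end{equation}
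This extends the main result of~\cite{RLW} from two states to two families. When $\cR$ is a single state, it removes the regularisation from~\eqref{eq:reg} for composite i.i.d.\ alternatives. The answer is, to our knowledge, new classically as well. For finite families of coins it equals $(\sum_k1/\Delta_k)^{-1}$, where the $\Delta_k$ are the gaps in log-odds at which the two families alternate (Proposition~\ref{prop:coins}).

\para{Channels and limited postselection} Theorem~\ref{thm:region} describes all achievable quadruples of two error exponents and two conclusive-probability exponents, using only the quantity~\eqref{eq:transport}. It extends the trade-off of~\cite{JR} in two directions at once, to composite hypotheses and to channels. It holds for parallel and for general strategies, and every achievable quadruple is attained up to polynomial factors.

\medskip
Section~\ref{sec:rank} removes the full-rank assumption from the exponents in both results. The proofs rest on the tools of Section~\ref{sec:tools}, which identify the dual variables of the transport problem with the exponents of measurement operators.

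\section{Transport between ensembles}\label{sec:tools}

\subsection{Potentials}

We call $u:\cP\to\mathbb R$ a \textbf{\emph{potential}} if
\begin{equation}\label{eq:potential}
u(\rho)\le\Dm\big(\rho\,\|\,G(W)\big)+\int u(W)\qquad\text{for all $\rho\in\cP$ and all loops $W$.}
\end{equation}
Constant loops give $u(\rho)-u(\sigma)\le\Dm(\rho\|\sigma)$. This says precisely that $u$ is monotone in the operator order and \emph{homogeneous}, meaning $u(\lambda\tau)=u(\tau)+\log\lambda$. Any such function is continuous.

Potentials are closed under convex combinations, finite maxima and the addition of constants. Each inequality in~\eqref{eq:potential} involves finitely many values of $u$, so they also form a closed set in the topology of pointwise convergence. By Tychonoff's theorem, the potentials whose value at one fixed point lies in a given compact interval form a compact set.

Recall that an upper semicontinuous function is plurisubharmonic (psh) if its restriction to each complex line is subharmonic or identically $-\infty$.

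\begin{lemma}\label{lem:psh}
Let $u:\cP\to\mathbb R$ be monotone and homogeneous.
\begin{enumerate}
\item[(i)] If $X\mapsto u(XX^\dagger)$ is psh on the invertible matrices, then $u$ is a potential. In particular, $\tau\mapsto\frac1n\log\Tr M\tau\on$ is a potential for every non-zero $M\ge0$.
\item[(ii)] If $u$ is a potential, then $h(X)=\inf_{\eta>0}u(XX^\dagger+\eta\id)$ is psh on $\mathbb C^{d\times d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $F$ factorise $W$. The function $u(FF^\dagger)$ is bounded and subharmonic on the disc. Its mean value inequality on circles of radius $r\to1$ gives $u(G(W))\le\int u(W)$ by dominated convergence, and~\eqref{eq:potential} follows. For the example, $\log\Tr M(XX^\dagger)\on=2\log\|M^{1/2}X\on\|_2$, and the logarithm of the norm of a holomorphic map is psh.

(ii) As an infimum of continuous functions, $h$ is upper semicontinuous. Let $f(z)=X+zY$ and $\eta>0$. By uniform continuity there is a loop with
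\[
ff^\dagger+\eta\id\le W\le(1+\eta)(ff^\dagger+\eta\id).
\]
Then $XX^\dagger\le G(W)$ by~\eqref{eq:extremal}, so
\[
h(X)\le u(G(W))\le\int u(W)\le\log(1+\eta)+\int u(ff^\dagger+\eta\id).
\]
Monotone convergence as $\eta\to0$ gives $h(X)\le\int h(f)$.
\end{proof}

For commuting or two-valued loops, the example in (i) gives the geometric-mean bounds on tests considered in~\cite{BV,FMVW}.

\subsection{Duality}

We use Poletsky's theorem~\cite{Poletsky} in the following form. If $\varphi:\mathbb C^N\to[-\infty,\infty)$ is upper semicontinuous, then
\begin{equation}\label{eq:poletsky}
\widehat\varphi(X)=\inf\Big\{\int\varphi(f)\ \Big|\ f\text{ holomorphic near the closed disc},\ f(0)=X\Big\}
\end{equation}
is psh or identically $-\infty$. It satisfies $\widehat\varphi\le\varphi$ and dominates every psh minorant of $\varphi$.

\begin{lemma}\label{lem:dual}
For all ensembles of equal mass,
\begin{equation}
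\Dm(\mu\|\nu)=\max\big\{\mu(u)-\nu(u)\ \big|\ u\text{ a potential}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Summing~\eqref{eq:potential} over a plan gives `$\ge$'. For the other direction we may assume that the mass is non-zero. Write $\mu=\sum_ip_i\delta_{\rho_i}$ and $\nu=\sum_jq_j\delta_{\sigma_j}$, with distinct $\sigma_j$ and all $q_j>0$.

On the simplex of non-negative vectors $q'$ with sum $|\mu|$, put $\Phi(q')=\Dm(\mu\|\sum_jq_j'\delta_{\sigma_j})$. This function is convex, since plans can be reweighted and concatenated. It is finite, since plans with constant loops exist and the potential $\log\Tr$ bounds it from below. It therefore has a subgradient $-c$ at the relative interior point $q$:
\[
\Phi(q)+c\cdot q\le\Phi(q')+c\cdot q'\qquad\text{for all }q'.
\]
Write $c(\sigma_j)=c_j$. Choosing one loop $W_i$ for each $\rho_i$, and taking for $q'$ the weights of $\sum_ip_i[W_i]$, we get
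\begin{equation}\label{eq:subgrad}
\Phi(q)+c\cdot q\le\sum_ip_i\,\inf_W\Big[\Dm\big(\rho_i\|G(W)\big)+\int c(W)\Big],
\end{equation}
where the loops take values in $\{\sigma_j\}$.

Now apply~\eqref{eq:poletsky} on $\mathbb C^{d\times d}$ to
\[
\varphi(X)=\min_j\big[c_j+\log\|\sigma_j^{-1/2}X\|_\infty^2\big].
\]
Up to an additive constant, $\varphi$ dominates the psh function $\log\Tr XX^\dagger$. Hence $\widehat\varphi$ is psh and finite away from $0$. We have $\varphi(zX)=\varphi(X)+\log|z|^2$ for scalars $z\neq0$, and $\varphi(XC)\le\varphi(X)$ for contractions $C$. Both properties pass to $\widehat\varphi$ on replacing $f$ by $zf$ or $fC$. Thus $\widehat\varphi(X)=u(XX^\dagger)$ on invertible matrices, where $u(\tau)=\widehat\varphi(\tau^{1/2})$ is monotone and homogeneous. By Lemma~\ref{lem:psh}(i), $u$ is a potential. Moreover $u(\sigma_j)\le\varphi(\sigma_j^{1/2})\le c_j$.

We claim that $u(\rho_i)$ is at least the infimum in~\eqref{eq:subgrad}. Take any $f$ in~\eqref{eq:poletsky} with $f(0)=\rho_i^{1/2}$. At each point of the circle let $W=\sigma_j$, where $j$ is the first index attaining the minimum in $\varphi(f)$, and let $\lambda=\|W^{-1/2}f\|_\infty^2$. Then $ff^\dagger\le\lambda W$. For $\eta>0$, let $g$ be the scalar outer function with $|g|^2=\lambda+\eta$ on the circle. Applying~\eqref{eq:extremal} to $f/g$ yields
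\[
\Dm\big(\rho_i\|G(W)\big)\le\log|g(0)|^2=\int\log(\lambda+\eta).
\]
Letting $\eta\to0$ gives $\Dm(\rho_i\|G(W))+\int c(W)\le\int\varphi(f)$, which proves the claim. We conclude that $\Phi(q)\le\mu(u)-c\cdot q\le\mu(u)-\nu(u)$.
\end{proof}

\subsection{From potentials to measurements}

We next show that every potential comes from a measurement operator, at every $n$ and up to a polynomial factor. The argument adapts Demailly's approximation of psh functions by Bergman kernels~\cite{Demailly}.

It uses the Ohsawa--Takegoshi theorem~\cite{OT}, which we state after iterating over hyperplanes and rescaling. There is a constant $A_N$ with the following property. If $\Lambda\subset\mathbb C^N$ is a pseudoconvex domain inside a ball of radius $R$ and $\ell$ is a complex line, then every square-integrable holomorphic $f$ on $\Lambda\cap\ell$ has a holomorphic extension $\widetilde f$ to $\Lambda$ with
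\begin{equation}\label{eq:OT}
\|\widetilde f\|_{L^2(\Lambda)}^2\le A_NR^{2N-2}\,\|f\|_{L^2(\Lambda\cap\ell)}^2 .
\end{equation}

\begin{lemma}\label{lem:real}
There is a constant $c_d>0$, depending only on $d$, such that the following holds. For every potential $u$, every $n\ge1$ and every $\delta\in(0,1/d]$, there is a permutation-invariant $M>0$ on $(\mathbb C^d)\on$ with
\begin{equation}
c_d\,(\delta/n)^{2d^2}\,e^{nu(\tau)}\le\Tr M\tau\on\le e^{nu(\tau)}\qquad\text{for all states }\tau\ge\delta\id .
\end{equation}
\end{lemma}

\begin{proof}
Put $N=d^2$. Since $M$ can be rescaled, we may assume that $u(\id)=0$. Then $\log\delta\le u(\tau)\le0$ for the states in question. We replace $u$ by the potential $\max\{u,\log(\delta\Tr)\}$, which has the same values on them.

Let $h$ be as in Lemma~\ref{lem:psh}(ii) and put $\Lambda=\{X\mid h(X)<0\}$. This open set is invariant under right multiplication by contractions, so it is star-shaped. It is pseudoconvex, as a sublevel set of a psh function, and it lies in the Hilbert--Schmidt ball of radius $\delta^{-1/2}$. Let $(p_i)$ be an $L^2(\Lambda)$-orthonormal basis of the homogeneous polynomials of degree $n$, and define
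\[
\kappa(X)=\sum_i|p_i(X)|^2=\max_{p\neq0}\frac{|p(X)|^2}{\|p\|^2_{L^2(\Lambda)}},
\]
where $p$ runs over these polynomials.

\emph{The function $\kappa$ is an expectation value.} By Schur--Weyl duality, $X\on=\bigoplus_\lambda V_\lambda(X)\otimes\id_{m_\lambda}$, with inequivalent irreducible representations $V_\lambda$ of dimension $d_\lambda$. Each basis polynomial has the form $p_i(X)=\sum_\lambda\Tr P_{i\lambda}V_\lambda(X)$. The second expression for $\kappa$ shows that $\kappa(XU)=\kappa(X)$ for unitary $U$. Averaging the first over $U$ and using Schur orthogonality gives
\[
\kappa(X)=\Tr M_0(XX^\dagger)\on,\qquad
M_0=\bigoplus_\lambda\frac{\sum_iP_{i\lambda}^\dagger P_{i\lambda}}{d_\lambda m_\lambda}\otimes\id_{m_\lambda}\ge0 .
\]
Fix a state $\tau\ge\delta\id$ and set $X=e^{-u(\tau)/2}\tau^{1/2}$. Then
\[
h(X)=0,\qquad XX^\dagger\ge\delta\id,\qquad\|X\|_2^2\le1/\delta,\qquad\kappa(X)=e^{-nu(\tau)}\Tr M_0\tau\on .
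\]

\emph{Lower bound.} The line $\mathbb CX$ meets $\Lambda$ in $\{zX\mid|z|<1\}$. On this disc the function $zX\mapsto z^n$ has squared norm at most $\pi/\delta$. Extend it to $\widetilde f$ by~\eqref{eq:OT}, and take the homogeneous part
\[
p(Y)=\frac1{2\pi}\int_0^{2\pi}e^{-in\theta}\widetilde f(e^{i\theta}Y)\,d\theta .
\]
Then $p(X)=1$ and $\|p\|^2\le\|\widetilde f\|^2\le\pi A_N\delta^{-N}$. Hence $\kappa(X)\ge\delta^N/(\pi A_N)$.

\emph{Upper bound.} Let $r=1/(n+1)$. The open Hilbert--Schmidt ball of radius $r$ about $(1-r)\id$ consists of strict contractions, so $Y\mapsto XY$ maps it into $\Lambda$. This map has real Jacobian $\det(XX^\dagger)^d\ge\delta^N$. If $\omega_N$ is the volume of the unit ball of $\mathbb C^N$, the mean value inequality for $|p(XY)|^2$ gives
\[
(1-r)^{2n}|p(X)|^2\le\frac{\|p\|^2_{L^2(\Lambda)}}{\omega_N\,r^{2N}\delta^N}
\]
for every homogeneous $p$ of degree $n$. Hence $\kappa(X)\le Z:=e^2(2n)^{2N}/(\omega_N\delta^N)$.

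The ratio of the two bounds is a constant times $(\delta/n)^{2N}$. Since $\delta^n\le e^{nu(\tau)}$, the operator $M=\frac12(M_0/Z+\delta^n\id)$ has the required properties.
\end{proof}

\section{Asymmetric case}

\subsection{Finite-copy discrimination error}

As for single states~\cite{RLW}, the normalisation of the measurement drops out of the conditional errors. Define
\begin{equation}\label{eq:Omega}
\Omega_n(\cR,\cS)=\sup_{M_1,M_2>0}\ \min_{\rho\in\cR,\,\sigma\in\cS}\
\frac{\Tr M_1\rho\on}{\Tr M_2\rho\on}\cdot\frac{\Tr M_2\sigma\on}{\Tr M_1\sigma\on}\ \ge1 .
\end{equation}
For all compact families and all $\ve\in(0,1)$,
\begin{equation}\label{eq:oneshot}
\overline\beta_\ve(\cR,\cS\,|\,n)^{-1}=1+\frac{\ve}{1-\ve}\,\Omega_n(\cR,\cS).
\end{equation}
To see `$\ge$', take any pair in~\eqref{eq:Omega}, rescale $M_2$ so that $\overline\alpha=\ve$, and then rescale both operators so that their sum is at most $\id$. To see `$\le$', take a measurement with $\overline\alpha\le\ve$ and $\overline\beta<1$. By compactness, $\Tr M_1\rho\on$ and $\Tr M_2\sigma\on$ are bounded away from zero. Inserting $M_i+\eta\id$ in~\eqref{eq:Omega} and letting $\eta\to0$ gives $\Omega_n\ge\frac{1-\ve}{\ve}(\overline\beta^{-1}-1)$.

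\begin{theorem}\label{thm:main}
Let $\cR,\cS$ be compact families of states, all bounded below by $\delta\id$ with $\delta>0$. For every $n\ge1$,
\begin{equation}\label{eq:main}
n\,D_\Omega(\cR\|\cS)-4d^2\log\frac n\delta-C_d\ \le\ \log\Omega_n(\cR,\cS)\ \le\ n\,D_\Omega(\cR\|\cS),
\end{equation}
where $C_d$ depends only on $d$. Moreover,
\begin{equation}\label{eq:minimax}
D_\Omega(\cR\|\cS)=\max_{u,v\ \mathrm{potentials}}\ \min_{\rho\in\cR,\,\sigma\in\cS}\big[(u-v)(\rho)-(u-v)(\sigma)\big].
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dual},
\[
D_\Omega(\cR\|\cS)=\inf_{\mu,\nu}\ \max_{u,v}\ \big[\mu(u-v)-\nu(u-v)\big].
\]
Additive constants cancel, so we may impose $u(\id)=v(\id)=0$. The pairs $(u,v)$ then form a compact convex set, on which the bracket is continuous and affine. The bracket is also affine on the convex set of pairs $(\mu,\nu)$. Fan's minimax theorem~\cite{Fan} lets us exchange the two optimisations. The inner infimum is then attained at point masses, which proves~\eqref{eq:minimax}.

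Any $M_1,M_2>0$ define potentials $\frac1n\log\Tr M_i\tau\on$ by Lemma~\ref{lem:psh}(i). Inserting them in~\eqref{eq:minimax} gives the upper bound in~\eqref{eq:main}. For the lower bound, apply Lemma~\ref{lem:real} to an optimal pair $u,v$ to obtain $M_1,M_2$. Their value in~\eqref{eq:Omega} is at least $c_d^2(\delta/n)^{4d^2}e^{nD_\Omega(\cR\|\cS)}$.
\end{proof}

\subsection{Asymptotic error exponent}

Combining Theorem~\ref{thm:main} with~\eqref{eq:oneshot} gives the following.

\begin{corollary}\label{cor:exp}
For all compact families of full-rank states and all $\ve\in(0,1)$,
\[
-\frac1n\log\overline\beta_\ve(\cR,\cS\,|\,n)=D_\Omega(\cR\|\cS)+O\Big(\frac{\log n}n\Big).
\]
\end{corollary}

The remainder in~\eqref{eq:main} does not depend on the number of states. It also gives a way to approximate the exponent. For finite families, whether $\Omega_n$ exceeds a given value is a semidefinite feasibility problem, and permutation symmetry reduces its size to a polynomial in $n$ for fixed $d$. For fixed $d$ and $\delta$, accuracy $\eta$ is reached at $n=O(\eta^{-1}\log\eta^{-1})$.

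\begin{remark}
The symmetric error of~\cite{RLW} can be treated in the same way. Take priors $p,q\in(0,1)$ and the worst pair $(\rho,\sigma)$. The reciprocal of the error, minus one, is the minimum over pairs of
\[
\frac{p\Tr M_1\rho\on+q\Tr M_2\sigma\on}{p\Tr M_2\rho\on+q\Tr M_1\sigma\on}.
\]
Each sum is within a constant factor of its larger trace. By Lemmas~\ref{lem:psh}(i) and~\ref{lem:real}, the optimal exponent for full-rank families is therefore
\[
\sup_{u,v}\ \min_{\rho,\sigma}\big[\max\{u(\rho),v(\sigma)\}-\max\{v(\rho),u(\sigma)\}\big].
\]
\end{remark}

\subsection{Evaluating the exponent}

\para{A simple null hypothesis} In this case a single loop suffices.

\begin{corollary}
Let $\rho$ have full rank, let $\cS$ be a compact family of full-rank states, and let $\mathcal F_n=\operatorname{conv}\{\sigma\on\mid\sigma\in\cS\}$. Then
\begin{equation}\label{eq:simple}
\lim_{n\to\infty}\frac1n\min_{\sigma_n\in\mathcal F_n}D_\Omega(\rho\on\|\sigma_n)
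=\inf_W\Big[\Dm\big(\rho\|G(W)\big)+\int\Dm(W\|\rho)\Big],
\end{equation}
where $W$ runs over loops in $\cS$. For $\cS=\{\sigma_0,\sigma_1\}$ this equals
\[
\min_{t\in[0,1]}\big[\Dm(\rho\|\sigma_0\#_t\sigma_1)+(1-t)\Dm(\sigma_0\|\rho)+t\Dm(\sigma_1\|\rho)\big].
\]
\end{corollary}

\begin{proof}
Taking convex hulls does not change the worst conditional error. Theorem~5 of~\cite{RLW} states that the reciprocal of the optimal error against $\mathcal F_n$ is $1+\frac\ve{1-\ve}\exp\min_{\sigma_n}D_\Omega(\rho\on\|\sigma_n)$. By~\eqref{eq:oneshot} and Theorem~\ref{thm:main}, the limit exists and equals $D_\Omega(\{\rho\}\|\cS)$. Every plan from $\nu$ to $\delta_\rho$ costs $\nu(\Dm(\cdot\|\rho))$. Adding the cost of a plan from $\delta_\rho$ to $\nu$ gives a weighted average of the bracket in~\eqref{eq:simple}, so nothing is gained by using more than one loop.
\end{proof}

\para{Commuting families} Let $\cR=\{P_i\}$ and $\cS=\{Q_j\}$ be finite families of strictly positive distributions. The mean of a loop now depends only on $[W]$. Merging two entries of a plan that have the same source does not increase the cost, since a maximum is subadditive. Hence
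\begin{equation}
D_\Omega(\cR\|\cS)=\min_{\gamma,\gamma'}\Big[\sum_i\max_x\sum_j\gamma_{ij}\log\frac{P_i(x)}{Q_j(x)}
+\sum_j\max_x\sum_i\gamma'_{ij}\log\frac{Q_j(x)}{P_i(x)}\Big],
\end{equation}
where $\gamma$ and $\gamma'$ are probability distributions on pairs $(i,j)$ with the same two marginals. This is a linear program.

\para{Coins} For $d=2$ the linear program has a closed form. Label a coin $\operatorname{diag}(\tau_{00},\tau_{11})$ by its log-odds $x=\log(\tau_{11}/\tau_{00})$. The Hilbert projective metric between two coins is $|x-x'|$.

\begin{proposition}\label{prop:coins}
Let $\cR,\cS$ be disjoint finite families of full-rank coins. Order all the coins by log-odds, and let $\Delta_1,\dots,\Delta_m$ be the lengths, from left to right, of the gaps between neighbours that belong to different families. Then
\begin{equation}
D_\Omega(\cR\|\cS)=\Big(\frac1{\Delta_1}+\dots+\frac1{\Delta_m}\Big)^{-1}.
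\end{equation}
\end{proposition}

\begin{proof}
Call the two sides $D$ and $E$. The gaps split the coins into blocks $0,\dots,m$, which belong alternately to the two families. Put $\theta_k=E\sum_{j\le k}1/\Delta_j\in[0,1]$ and consider the potentials
\[
u_k(\tau)=\theta_k\log\tau_{11}+(1-\theta_k)\log\tau_{00}+s_k,\qquad k=0,\dots,m.
\]
Choose the constants $s_k$ so that $u_k=u_{k-1}$ at the midpoint of gap $k$. The difference $u_k-u_{k-1}$ has slope $E/\Delta_k$ in $x$. It is thus at least $E/2$ on coins to the right of that gap and at most $-E/2$ on coins to its left. On block $k$ we therefore have $u_k\ge u_j+E/2$ for all $j\neq k$. Let $u$ be the maximum of the $u_k$ over the blocks of $\cR$, and $v$ the maximum over the blocks of $\cS$. Then~\eqref{eq:minimax} gives $D\ge E$.

Conversely, let $u,v$ be optimal in~\eqref{eq:minimax}. The functions $f(x)=u(\operatorname{diag}(1,e^x))$ and $g(x)=v(\operatorname{diag}(1,e^x))$ are convex, by~\eqref{eq:potential} for commuting loops. Their slopes lie in $[0,1]$ by monotonicity and homogeneity. Let $f_k,g_k$ be their chord slopes across gap $k$. Both sequences are non-decreasing, and $|f_k-g_k|\ge D/\Delta_k$ with alternating signs. The function with the larger slope at gap $k-1$ has the smaller slope at gap $k$, so
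\[
\max\{f_k,g_k\}\ge\max\{f_{k-1},g_{k-1}\}+D/\Delta_k,
\]
where $f_0=g_0=0$. Summing over $k$ gives $1\ge D/E$.
\end{proof}

With $m$ equal gaps, the exponent is $m$ times smaller than that of the hardest pair. This contrasts with the conventional direct exponents, which reduce to the hardest pair for commuting families~\cite{MSW}. For $m\ge2$ the convex hulls of the two families intersect, so $\Omega_1=1$ although the exponent is positive. The exact additivity found for single states in~\cite{RLW} therefore fails for families.

\section{Quantum channel discrimination with limited postselection}

\subsection{Strategies}

We identify a channel $A\to B$ with its normalised Choi state. These states form the set
\[
\cK=\{\tau\ge0\mid\Tr_B\tau=\id/d_A\}
\]
in dimension $d=d_Ad_B$. The hypotheses are now compact sets $\cR,\cS\subseteq\cK$, and states are the case $d_A=1$.

A \emph{general strategy} for $n$ uses is a pair $T_1,T_2\ge0$ with $\Tr(T_1+T_2)\tau\on\le1$ for all $\tau\in\cK$. Its outcome probabilities are $\Tr T_i\tau\on$. This covers adaptive protocols and all process-matrix testers with indefinite causal order, as defined for example in~\cite{ZW}. It does not cover those transformations admitted in~\cite{RLW} that are positive without being completely positive.

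The strategy is \emph{parallel} if $T_1+T_2\le d_A^n\,\omega\otimes\id$ for a state $\omega$ on $A^n$. One then feeds the channels a pure state whose reference marginal is $\omega$, obtains $d_A^n\,\omega^{1/2}\tau\on\omega^{1/2}$, and measures $d_A^{-n}\omega^{-1/2}T_i\,\omega^{-1/2}$.

The errors and conclusive probabilities are defined by~\eqref{eq:errors}, with $T_i$ in place of $M_i$. A common rescaling of $T_1,T_2$ leaves the errors unchanged, so Corollary~\ref{cor:exp} applies to channels as it stands. We now keep track of the scale. For $a,b>0$ and $K,L\ge0$, call $(a,b,K,L)$ \emph{achievable} if some sequence of strategies satisfies
\begin{equation}\label{eq:ach}
\overline\alpha\le e^{-na+o(n)},\quad\overline\beta\le e^{-nb+o(n)},\quad
\min_{\cR}\pi\ge e^{-nK-o(n)},\quad\min_{\cS}\pi\ge e^{-nL-o(n)} .
\end{equation}

We will use the de Finetti reduction with a fixed marginal~\cite[Corollary~1.1]{Nahar}. It states that every permutation-invariant state $\varrho$ on $(AB)^n$ with maximally mixed marginal on $A^n$ satisfies
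\begin{equation}\label{eq:definetti}
\varrho\le g_n\int_{\cK}\tau\on\,dm(\tau),\qquad g_n=\binom{n+d^2-1}{n},
\end{equation}
for some probability measure $m$. The idea of using it to compare general and parallel strategies is taken from~\cite{ZW}.

\subsection{The exact trade-off}

\begin{theorem}\label{thm:region}
Let $\cR,\cS\subset\cK\cap\cP$ be compact, and let $a,b>0$ and $K,L\ge0$. The following are equivalent.
\begin{enumerate}
\item[(i)] The quadruple $(a,b,K,L)$ is achievable by general strategies.
\item[(ii)] For all ensembles $\mu,\mu'$ on $\cR$, $\nu,\nu'$ on $\cS$ and $\xi,\xi'$ on $\cK\cap\cP$ with $|\mu+\mu'|=|\nu+\xi|$ and $|\nu+\nu'|=|\mu+\xi'|$,
\begin{equation}\label{eq:region}
a|\mu|+b|\nu|\le K|\mu'|+L|\nu'|+\Dm(\mu+\mu'\,\|\,\nu+\xi)+\Dm(\nu+\nu'\,\|\,\mu+\xi').
\end{equation}
\item[(iii)] There are potentials $u,v$ such that
\begin{equation}\label{eq:system}
\begin{aligned}
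u-v&\ge a,&u&\ge-K&&\text{on }\cR,\\
v-u&\ge b,&v&\ge-L&&\text{on }\cS,\\
u&\le0,&v&\le0&&\text{on }\cK\cap\cP .
\end{aligned}
\end{equation}
\item[(iv)] The quadruple is achievable by parallel strategies, with $O(\log n)$ in place of each $o(n)$ in~\eqref{eq:ach}.
\end{enumerate}
\end{theorem}

\begin{proof}
Write each inequality of~\eqref{eq:system}, at each state, as $H(u,v)\ge0$ with $H$ affine. Take a finite non-negative combination of these functions, with coefficients $\mu,\mu'$ for the first row, $\nu,\nu'$ for the second and $\xi,\xi'$ for the third. It equals
\begin{equation}\label{eq:comb}
\big[(\mu+\mu')(u)-(\nu+\xi)(u)\big]+\big[(\nu+\nu')(v)-(\mu+\xi')(v)\big]
+K|\mu'|+L|\nu'|-a|\mu|-b|\nu| .
\end{equation}

(i)$\Rightarrow$(ii). For large $n$ both conditional errors are at most $\frac12$. Hence $\Tr T_1\rho\on\ge\pi(\rho)/2$ on $\cR$ and $\Tr T_2\sigma\on\ge\pi(\sigma)/2$ on $\cS$. The potentials $u=\frac1n\log\Tr T_1\tau\on$ and $v=\frac1n\log\Tr T_2\tau\on$ then satisfy~\eqref{eq:system} up to $o(1)$. For fixed ensembles, \eqref{eq:comb} is thus at least $-o(1)$. Bounding its two brackets by Lemma~\ref{lem:dual} and letting $n\to\infty$ gives~\eqref{eq:region}.

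(ii)$\Rightarrow$(iii). The supremum of~\eqref{eq:comb} over all pairs of potentials is non-negative. Indeed, if one of the two mass conditions fails, adding a constant to $u$ or $v$ makes~\eqref{eq:comb} arbitrarily large. If both hold, the claim follows from Lemma~\ref{lem:dual} and~\eqref{eq:region}.

Take finitely many of the functions, $H_1,\dots,H_m$, and let $\eta>0$. The range of $(H_1,\dots,H_m)$ is convex. Suppose that it missed the open convex set $\{z\mid z_k>-\eta\ \forall k\}$. A separating hyperplane would then give $y_k\ge0$ with $\sum_ky_k=1$ and $\sum_ky_kH_k\le-\eta$ on all pairs of potentials, contradicting the previous paragraph.

The closed sets $\{H\ge-\eta\}$, taken over all $H$ and all $\eta>0$, therefore have the finite intersection property. For fixed $\rho_0\in\cR$ and $\sigma_0\in\cS$, four of them intersect in the compact set
\[
\{-K-1\le u(\rho_0)\le1,\ \ -L-1\le v(\sigma_0)\le1\}.
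\]
So all of them have a common point, and this point solves~\eqref{eq:system}.

(iii)$\Rightarrow$(iv). Apply Lemma~\ref{lem:real} to $u$ and $v$ with $\delta_n=1/(d(n+1))$, obtaining $M_1$ and $M_2$. Put $\gamma_n=c_d(\delta_n/n)^{2d^2}$. For any $\tau\in\cK$, the state $\tau'=(n\tau+\id/d)/(n+1)$ lies in $\cK$ and satisfies $\tau'\ge\delta_n\id$ and $\tau\le(1+\frac1n)\tau'$. Since $u(\tau'),v(\tau')\le0$, we get $\Tr M_i\tau\on\le e$.

Thus $T=(M_1+M_2)/(2e)$ obeys $\Tr T\tau\on\le1$ on $\cK$. Semidefinite duality, with a strictly feasible left-hand side, gives
\[
\min\{\Tr Y\mid T\le d_A^n\,Y\otimes\id\}
=\max\{\Tr T\varrho\mid\varrho\ge0,\ \Tr_{B^n}\varrho=\id/d_A^n\}.
\]
Since $T$ is permutation invariant, we may take $\varrho$ to be so too, and~\eqref{eq:definetti} bounds the maximum by $g_n$. Hence $T_i=M_i/(2eg_n)$ is a parallel strategy.

For large $n$, every state in $\cR\cup\cS$ is at least $\delta_n\id$. For all $\rho\in\cR$ we then have
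\[
\frac{\Tr T_2\rho\on}{\pi(\rho)}\le\frac{e^{nv(\rho)}}{\gamma_ne^{nu(\rho)}}\le\frac{e^{-na}}{\gamma_n},
\qquad
\pi(\rho)\ge\frac{\gamma_n}{2eg_n}\,e^{-nK},
\]
and likewise on $\cS$ with $b$ and $L$. Both $g_n$ and $1/\gamma_n$ are polynomially bounded.

(iv)$\Rightarrow$(i) is immediate.
\end{proof}

\begin{remark}
Suppose that all states in $\cR\cup\cS$ are at least $\delta\id$ and that $K,L\ge\log(1/\delta)$. The condition then reduces to $a+b\le D_\Omega(\cR\|\cS)$. Necessity is the case $\mu'=\nu'=\xi=\xi'=0$ of~\eqref{eq:region}. For sufficiency, shift the optimal potentials in~\eqref{eq:minimax} by constants so that $\min_\cR(u-v)=a$ and $\max\{u(\id),v(\id)\}=0$. Then $v-u\ge b$ on $\cS$, both potentials are non-positive on states, and the larger of them is at least $\log\delta$ on $\cR\cup\cS$. This is~\eqref{eq:system}.
\end{remark}

\section{Hypotheses of deficient rank}\label{sec:rank}

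For $\eta\in(0,1)$, let $\cR_\eta$ and $\cS_\eta$ be the images of the two families under $\tau\mapsto(1-\eta)\tau+\eta\id/d$. On Choi states, this map amounts to depolarising the output of the channel.

\begin{proposition}
Let $\cR,\cS\subseteq\cK$ be arbitrary non-empty compact families.
\begin{enumerate}
\item[(i)] For all $\ve\in(0,1)$,
\[
\lim_{n\to\infty}-\frac1n\log\overline\beta_\ve(\cR,\cS\,|\,n)=\sup_\eta D_\Omega(\cR_\eta\|\cS_\eta)\in[0,\infty].
\]
\item[(ii)] Parallel and general strategies achieve the same quadruples. These form the closure, within $\{a,b>0,\ K,L\ge0\}$, of the union over $\eta$ of the regions given by Theorem~\ref{thm:region} for $(\cR_\eta,\cS_\eta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Tensoring the operators in~\eqref{eq:Omega} shows that $\Omega_{n+m}\ge\Omega_n\Omega_m$. By Fekete's lemma and~\eqref{eq:oneshot}, the limit exists and equals $\sup_n\frac1n\log\Omega_n$. The noise can be absorbed into the measurement, so $\Omega_n(\cR_\eta,\cS_\eta)\le\Omega_n(\cR,\cS)$. For fixed $M_1,M_2>0$ the minimum in~\eqref{eq:Omega} is continuous at $\eta=0$, so $\Omega_n(\cR,\cS)=\sup_\eta\Omega_n(\cR_\eta,\cS_\eta)$. Exchange the two suprema and apply Theorem~\ref{thm:main}.

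(ii) A parallel strategy for the noisy families gives one for the original families, by depolarising the outputs first. The set of quadruples achievable in parallel is relatively closed, by a diagonal argument. It therefore contains the stated closure.

Conversely, let $(a,b,K,L)$ be achievable by general strategies, and let $0<\gamma<\min\{a,b\}$. For some $k$ there is a strategy with
\[
\Tr T_2\rho^{\otimes k}<e^{-k(a-\gamma)}\Tr T_1\rho^{\otimes k},\qquad
\Tr T_1\rho^{\otimes k}>e^{-k(K+\gamma)}
\]
on $\cR$, and with the corresponding inequalities on $\cS$. By compactness, they remain true on $\cR_\eta$ and $\cS_\eta$ for small $\eta$. The pairs $(T_1^{\otimes m},T_2^{\otimes m})$, with leftover uses ignored, are general strategies. They achieve $(a-\gamma,b-\gamma,K+\gamma,L+\gamma)$ for the noisy families. Letting $\gamma\to0$ places $(a,b,K,L)$ in the closure.
\end{proof}

\section{Discussion}

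The Hilbert projective metric continues to govern postselected testing when both hypotheses are composite, provided that it is evaluated between ensembles. Each of the two measurement operators contributes one potential, and so one direction of transport. A limit on postselection requires no new quantity: it only lets mass enter the transport at prices $K$ and $L$ and leave towards arbitrary channels.

Postselected probabilities are ratios of polynomials, an observation that underlies earlier work on postselected computation~\cite{rational}. From this viewpoint, \eqref{eq:Omega} is a matrix relative of Zolotarev's problem of separating two planar sets by a rational function, whose rate Gonchar expressed through potential theory~\cite{Gonchar}.

Several questions remain. Our formulas concern i.i.d.\ families, and we have not removed the regularisation in~\eqref{eq:reg} for correlated alternatives such as the separable states. Although~\eqref{eq:DOmega} involves a single copy, the optimisation over loops is infinite dimensional in general. We do not know whether the $O(\log n)$ remainder can be replaced by a constant. Finally, $K=L=0$ in Theorem~\ref{thm:region} only requires the conclusive probabilities to decay subexponentially. The regime in which they must tend to one, studied for two states in~\cite{JR}, is not settled here for composite hypotheses of channels.

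\begin{thebibliography}{99}\small
\bibitem{stein} F.~Hiai and D.~Petz, Commun. Math. Phys. \textbf{143}, 99 (1991); T.~Ogawa and H.~Nagaoka, IEEE Trans. Inf. Theory \textbf{46}, 2428 (2000).
\bibitem{RLW} B.~Regula, L.~Lami and M.~M.~Wilde, \emph{Postselected quantum hypothesis testing}, IEEE Trans. Inf. Theory \textbf{70}, 3453 (2024), arXiv:2209.10550.
\bibitem{Shi} X.~Shi, \emph{Conditional error exponents of probabilistic quantum resource distillation}, arXiv:2609.06688 (2026); see also arXiv:2601.00383.
\bibitem{JR} K.~Ji and B.~Regula, \emph{Beyond Hoeffding and Chernoff: Trading conclusiveness for advantages in quantum hypothesis testing}, arXiv:2510.07601 (2025).
\bibitem{BBH} M.~Berta, F.~G.~S.~L.~Brand\~ao and C.~Hirche, \emph{On composite quantum hypothesis testing}, Commun. Math. Phys. \textbf{385}, 55 (2021).
\bibitem{MSW} M.~Mosonyi, Z.~Szil\'agyi and M.~Weiner, \emph{On the error exponents of binary state discrimination with composite hypotheses}, IEEE Trans. Inf. Theory \textbf{68}, 1032 (2022).
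\bibitem{BV} G.~Bunth and P.~Vrana, \emph{Equivariant relative submajorization}, IEEE Trans. Inf. Theory \textbf{69}, 1057 (2023).
\bibitem{FMVW} P.~E.~Frenkel, M.~Mosonyi, P.~Vrana and M.~Weiner, \emph{Error bounds for composite quantum hypothesis testing and a new characterization of the weighted Kubo--Ando geometric means}, arXiv:2503.13379 (2025).
\bibitem{ZW} C.~Zhu and X.~Wang, \emph{Quantum channel Stein theorem beyond definite causal order}, arXiv:2609.30268 (2026).
\bibitem{WM} N.~Wiener and P.~Masani, \emph{The prediction theory of multivariate stochastic processes, I and II}, Acta Math. \textbf{98}, 111 (1957) and \textbf{99}, 93 (1958).
\bibitem{CCRSW} R.~R.~Coifman, M.~Cwikel, R.~Rochberg, Y.~Sagher and G.~Weiss, \emph{A theory of complex interpolation for families of Banach spaces}, Adv. Math. \textbf{43}, 203 (1982).
\bibitem{GRST} N.~Gozlan, C.~Roberto, P.-M.~Samson and P.~Tetali, \emph{Kantorovich duality for general transport costs and applications}, J. Funct. Anal. \textbf{273}, 3327 (2017).
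\bibitem{Poletsky} E.~A.~Poletsky, \emph{Plurisubharmonic functions as solutions of variational problems}, Proc. Sympos. Pure Math. \textbf{52}, Part~1, 163 (1991); see also S.~Bu and W.~Schachermayer, Trans. Amer. Math. Soc. \textbf{331}, 585 (1992).
\bibitem{Demailly} J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1}, 361 (1992).
\bibitem{OT} T.~Ohsawa and K.~Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. \textbf{195}, 197 (1987).
\bibitem{Fan} K.~Fan, \emph{Minimax theorems}, Proc. Natl. Acad. Sci. USA \textbf{39}, 42 (1953).
\bibitem{Nahar} S.~Nahar, D.~Tupkary, Y.~Zhao, N.~L\"utkenhaus and E.~Y.-Z.~Tan, \emph{Postselection technique for optical quantum key distribution with improved de Finetti reductions}, PRX Quantum \textbf{5}, 040315 (2024).
\bibitem{rational} S.~Aaronson, Proc. R. Soc. A \textbf{461}, 3473 (2005); U.~Mahadev and R.~de~Wolf, \emph{Rational approximations and quantum algorithms with postselection}, Quantum Inf. Comput. \textbf{15}, 295 (2015).
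\bibitem{Gonchar} A.~A.~Gonchar, \emph{Zolotarev problems connected with rational functions}, Math. USSR-Sb. \textbf{7}, 623 (1969).
\end{thebibliography}

\end{document}
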